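\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\PMod}{{\rm PMod}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\stab}{Stab}

\begin{document}

\title[]{Moduli spaces of curves which are stably rational but not rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\geq3$ there is a moduli space of curves with prescribed automorphism group
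which is stably rational but not rational.
We also find a moduli space of cyclic covers of the line which is unirational but not stably rational.
\end{abstract}

\maketitle


\section{Introduction}\label{sec: intro}

Our main result is the following.

\begin{theorem}\label{main}
For every $d\geq3$ there exist a genus $g$, a finite group $G$,
and a $d$-dimensional irreducible component $Z$ of $\M_g(G)$
such that $Z\times\proj^3$ is rational and $Z$ is not rational.
In fact $Z$ is not ruled.
\end{theorem}

Here $\M_g(G)$ is the locus, in the moduli space $\M_g$ of smooth curves of genus $g$,
of those curves on which $G$ acts faithfully.
A variety is \textit{ruled} if it is birational to $Y\times\proj^1$ for some $Y$.
The range $d\geq3$ cannot be enlarged, by the theorems of L\"uroth and Castelnuovo.

A standard way to prove that a moduli space of curves is rational is
to show that it is stably rational and then to absorb the extra variables by the no-name lemma.
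Rationality is known for the hyperelliptic loci (Katsylo, Bogomolov \cite{Ka}, \cite{B-K}),
for the trigonal loci (Shepherd-Barron \cite{SB}, Ma \cite{Ma1}, \cite{Ma2}),
and for many tetragonal loci \cite{Ma3}.
The space $\M_g$ itself is stably rational for $g\leq10$ (Koll\'ar and Schreyer \cite{K-S}, R\'ios Ortiz \cite{RO}).
One may therefore ask whether, for moduli spaces of curves, stable rationality always implies rationality.
For arbitrary varieties this implication was disproved by
Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}; see \cite{T-Z} for recent examples.
As far as we know, Theorem \ref{main} gives the first counterexamples among moduli spaces of smooth complex curves.
Our groups and genera are very large,
and we do not settle the rationality of $\M_g$ itself or of any gonality locus.

Call an irreducible component of some $\M_g(G)$ a \textit{Galois locus}
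if its general member $C$ satisfies $\aut(C)\simeq G$ and $C/G\simeq\proj^1$.
The hyperelliptic locus is the first example.
We deduce Theorem \ref{main} from a complete description of the birational types of Galois loci of dimension $\geq2$.

\begin{theorem}\label{main'}
Let $n\geq5$.
A variety of dimension $n-3$ is birational to a Galois locus if and only if
it is birational to the coarse space of a connected finite \'etale cover of the orbifold $[\M_{0,n}/\mathfrak{S}_n]$.
In particular, every connected finite \'etale cover of $\M_{0,n}$ is birational to a Galois locus.
\end{theorem}

The closest earlier results are in dimension one.
Diaz, Donagi and Harbater \cite{DDH} realized every curve over $\overline{\Q}$ birationally as a Hurwitz space,
and Ellenberg and McReynolds \cite{E-M} as a Teichm\"uller curve.
From these works we take the idea of naming the points of a first cover by the branching of a second one.
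We also use the congruence subgroup property in genus zero (\cite{As}, \cite{DDH}, \cite{Mc}).

Irrational loci occur already among cyclic covers of the line.

\begin{theorem}\label{cyclic}
Let $m$ be a product of seven distinct odd primes.
There is a $19$-dimensional Galois locus with group $\Z/m$ which is unirational but not stably rational.
\end{theorem}

The obstruction here is the Brauer class of the universal conic.
This conic was used by Florence and Reichstein \cite{F-R}, Reichstein \cite{Re},
and Hassett, Tschinkel and Zhang \cite{HTZ} to study twisted forms of $\M_{0,n}$ and fields of cross-ratios.

Section \ref{sec: Galois} describes Galois loci as quotients of Teichm\"uller space,
and Section \ref{sec: stabilizer} contains the proof of Theorem \ref{main'}.
In Section \ref{sec: conic bundle} we start from a trigonal curve of genus $4$ and
construct the \'etale covers of $\M_{0,n}$ needed for Theorem \ref{main}.
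Section \ref{sec: cyclic} treats cyclic covers.

The ground field is $\C$, except for a reduction modulo $p$ in Section \ref{sec: conic bundle}.
We write $\M_{0,n}$ for the moduli space of $n$ ordered distinct points on $\proj^1$,
$\mathfrak{A}_M$ for the alternating group, and $\sim$ for birational equivalence.


\section{Galois covers of the line}\label{sec: Galois}

Fix a set $\Sigma$ of $n\geq5$ points on the sphere $S^2$.
The group $\pi=\pi_1(S^2\setminus\Sigma)$ is generated by positively oriented loops
$\gamma_1,\dots,\gamma_n$ around these points, with the single relation $\gamma_1\cdots\gamma_n=1$.
Let $\Mod$ be the group of isotopy classes of orientation-preserving homeomorphisms of the pair $(S^2,\Sigma)$,
and let $\PMod$ be the kernel of $\Mod\to\mathfrak{S}_n$.
We view $\Mod$ as a subgroup of $\out(\pi)$.
It acts on the set of normal subgroups of $\pi$.

The Teichm\"uller space $\mathcal{T}$ consists of the orientation-preserving homeomorphisms $f:S^2\to\proj^1$,
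up to $\PGL_2$ and isotopy relative to $\Sigma$.
For a subgroup $\Lambda\subset\Mod$ of finite index we set
\begin{equation}
X_{\Lambda}=\mathcal{T}/\Lambda .
\end{equation}
These are normal irreducible varieties of dimension $n-3$.
They are exactly the coarse spaces of the connected finite \'etale covers of $[\M_{0,n}/\mathfrak{S}_n]$.
Those with $\Lambda\subset\PMod$ are the connected finite \'etale covers of $\M_{0,n}$.

We say that a normal subgroup $N\subset\pi$ is \textit{admissible}
if it has finite index and contains no $\gamma_i$.
Put $G=\pi/N$.
Each $f\in\mathcal{T}$ then determines a Galois cover $C_f\to\proj^1$ with group $G$, branched exactly over $f(\Sigma)$.
Its genus $g$ is at least $2$ because $n\geq5$.
The covers attached to $f$ and $f'$ are isomorphic, over some automorphism of $\proj^1$,
if and only if $f$ and $f'$ are equivalent under the stabilizer $\stab(N)\subset\Mod$.
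Thus $X_{\stab(N)}$ is the Hurwitz space of covers of this topological type, and we have a morphism
\begin{equation}
\mu:X_{\stab(N)}\to\M_g, \qquad f\mapsto C_f .
\end{equation}
Its fibers are finite, since $\aut(C_f)$ has finitely many subgroups.
We denote its image by $Z_N$.
Recall that $\M_g(G)$ is a finite union of closed irreducible sets,
one for each topological type of $G$-action \cite{G-H}.
The set $Z_N$ is one of them.

The next lemma is a special case of Singerman's results \cite{Si}. We give a direct argument.

\begin{lemma}\label{generic aut}
A general member $C$ of $Z_N$ has $\aut(C)=G$.
\end{lemma}

\begin{proof}
Let $r$ be the number of branch points of $C\to C/\aut(C)\simeq\proj^1$.
The curves of genus $g$ which are Galois covers of $\proj^1$ with fewer than $n$ branch points
form finitely many families of dimension $<n-3$.
As $\dim Z_N=n-3$, we have $r\geq n$.

Let $k$ be the degree of $\phi:C/G\to C/\aut(C)$.
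Consider the points $y\in C/G$ over the $r$ branch points, with their ramification indices $e_y$ for $\phi$.
The sum of the $e_y$ is $kr$.
If $e_y=1$, then $y$ is a branch point of $C\to C/G$, so this happens at most $n$ times.
For the other $y$ we have $e_y-1\geq e_y/2$.
The Riemann--Hurwitz formula for $\phi$ now gives
\begin{equation*}
2k-2\ \geq\ \frac{kr-n}{2}\ \geq\ \frac{n(k-1)}{2}.
\end{equation*}
Since $n\geq5$, this forces $k=1$.
\end{proof}

\begin{proposition}\label{dictionary}
For admissible $N$ the variety $Z_N$ is a Galois locus, and
\begin{equation}
Z_N\sim X_{\stab(N)}.
\end{equation}
Every Galois locus of dimension $n-3$ is of the form $Z_N$.
\end{proposition}

\begin{proof}
By Lemma \ref{generic aut}, a general $C\in Z_N$ has only one group of automorphisms of order $|G|$.
Hence $C$ determines the cover $C\to\proj^1$, so $\mu$ is generically injective and therefore birational onto $Z_N$.
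For the same reason $C$ carries no $G$-action of another topological type,
so $Z_N$ is a component of $\M_g(G)$.
Conversely, a Galois locus is the locus of one topological type of Galois covers of $\proj^1$.
If its dimension is $n-3$, these covers have $n$ branch points.
\end{proof}


\section{Stabilizers of normal subgroups}\label{sec: stabilizer}

The group $\stab(N)$ is known as the liftable mapping class group of the cover (see \cite{M-W}).
By Proposition \ref{dictionary}, Theorem \ref{main'} is a consequence of the following statement.

\begin{proposition}\label{realization}
Every subgroup $\Lambda\subset\Mod$ of finite index equals $\stab(N)$ for some admissible $N\subset\pi$.
\end{proposition}

We start from the congruence subgroup property.

\begin{theorem}[Asada \cite{As}; see also \cite{DDH}, \cite{Mc}]\label{CSP}
Every subgroup of finite index in $\PMod$ contains the kernel of $\PMod\to\out(\pi/K_0)$
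for some characteristic subgroup $K_0\subset\pi$ of finite index.
\end{theorem}

Fix $\Lambda$, and let $K_0$ be given by this theorem for $\Lambda\cap\PMod$.
Take a multiple $e\geq2$ of the exponent of $\pi/K_0$, and set
\begin{equation}
K=K_0\cap\ker\bigl(\pi\to H_1(\pi,\Z/e)\bigr).
\end{equation}
This is again a characteristic subgroup of finite index.
We have $\gamma_i^e\in K$, and any two of the $\gamma_i$ generate a subgroup $(\Z/e)^2$ of $H_1(\pi,\Z/e)$.
Hence each $\gamma_i$ has order exactly $e$ in $\pi/K$, and
\begin{equation}\label{inertia}
K\langle\gamma_1\rangle\cap K\langle\gamma_2\rangle=K.
\end{equation}

Let $\widetilde{\Lambda}\subset\widetilde{\Mod}$ be the inverse images of $\Lambda\subset\Mod$ in $\aut(\pi)$.
Both contain the inner automorphisms $\iota_h$, $h\in\pi$.
Let $\Pi$ be the set of $K$-conjugacy classes of the elements $h\gamma_i^eh^{-1}$, where $h\in\pi$ and $1\leq i\leq n$.
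It is the set of punctures of the covering surface of $S^2\setminus\Sigma$ with fundamental group $K$.
The group $\widetilde{\Mod}$ preserves $K$ and permutes $\Pi$.

\begin{lemma}\label{punctures}
If $\alpha\in\widetilde{\Mod}$ acts trivially on $\Pi$, then $\alpha\in\widetilde{\Lambda}$.
\end{lemma}

\begin{proof}
The centralizer of $\gamma_i^e$ in the free group $\pi$ is $\langle\gamma_i\rangle$.
So $\iota_h$ fixes the class of $\gamma_i^e$ in $\Pi$ if and only if $h\in K\langle\gamma_i\rangle$.
By \eqref{inertia}, the group $\pi/K$ acts faithfully on $\Pi$.

For every $h\in\pi$, the automorphisms $\iota_h$ and $\iota_{\alpha(h)}=\alpha\iota_h\alpha^{-1}$
act on $\Pi$ in the same way.
Hence $\alpha$ induces the identity on $\pi/K$.
Moreover $\alpha$ preserves the $\pi$-conjugacy class of each $\gamma_i^e$,
and these $n$ classes are distinct, so the mapping class of $\alpha$ is in $\PMod$.
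By the choice of $K_0\supset K$ it lies in $\Lambda$.
\end{proof}

Next we give the punctures different names, by means of a simple quotient of $K$.

\begin{lemma}\label{simple quotient}
There is a normal subgroup $R\subset K$, with $K/R$ finite, simple and non-abelian,
whose stabilizer in $\widetilde{\Mod}$ is contained in $\widetilde{\Lambda}$.
\end{lemma}

\begin{proof}
Let $r=|\Pi|\geq5$.
As the fundamental group of a punctured surface, $K$ has a presentation
\begin{equation*}
K=\Bigl\langle\, a_j,\ b_j,\ c_1,\dots,c_r \ \Bigm|\ \prod_j[a_j,b_j]\cdot c_1\cdots c_r=1 \Bigr\rangle,
\end{equation*}
in which $c_1,\dots,c_r$ represent the elements of $\Pi$.
Take a set
\begin{equation*}
\{0\}\sqcup B_1\sqcup\cdots\sqcup B_{r-1}, \qquad |B_i|=2i,
\end{equation*}
of cardinality $M=1+r(r-1)$.
For $i<r$ let $\sigma_i$ be a cycle with support $\{0\}\cup B_i$.
Two cycles whose supports share exactly one point multiply to a cycle on the union of the supports.
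Thus $\sigma_r=(\sigma_1\cdots\sigma_{r-1})^{-1}$ is an $M$-cycle.
The permutations $\sigma_1,\dots,\sigma_r$ are even, and their orders $3,5,\dots,2r-1,M$ are distinct.
Write $\sigma_1=(0\ a\ b)$.
Its conjugates by the powers of $\sigma_2,\dots,\sigma_{r-1}$ are all the $3$-cycles $(x\ a\ b)$ with $x\ne a,b$,
and these generate $\mathfrak{A}_M$.
We obtain a surjection
\begin{equation*}
K\to\mathfrak{A}_M, \qquad a_j,b_j\mapsto1, \quad c_i\mapsto\sigma_i .
\end{equation*}
Let $R$ be its kernel.
If $\alpha\in\widetilde{\Mod}$ preserves $R$, it induces an automorphism of $K/R$, which preserves the orders of elements.
Hence $\alpha$ acts trivially on $\Pi$, and Lemma \ref{punctures} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realization}]
The finitely generated group $K$ has finitely many subgroups of a given index.
So the $\widetilde{\Lambda}$-orbit of $R$ is a finite set $\{R_1,\dots,R_l\}$.
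Put
\begin{equation}
N=R_1\cap\cdots\cap R_l .
\end{equation}
This subgroup has finite index and is preserved by $\widetilde{\Lambda}$.
In particular it is normal in $\pi$, and $\Lambda\subset\stab(N)$.
It is admissible because $N\subset K$.

The $R_j$ are distinct normal subgroups of $K$ with non-abelian simple quotients.
Therefore $K/N\simeq\prod_jK/R_j$, and the $R_j/N$ are the only maximal normal subgroups of $K/N$.
Suppose that $\alpha\in\widetilde{\Mod}$ preserves $N$.
Then $\alpha$ permutes the $R_j$, so $\alpha(R)=\lambda(R)$ for some $\lambda\in\widetilde{\Lambda}$.
By Lemma \ref{simple quotient} we have $\lambda^{-1}\alpha\in\widetilde{\Lambda}$.
Hence $\stab(N)=\Lambda$.
\end{proof}

This proves Theorem \ref{main'}.

\begin{remark}
Many familiar varieties are thus birational to Galois loci. Let $d\geq2$.
The partial sums $s_1^m+\cdots+s_i^m$, $1\leq i\leq d$, exhibit an open set of the Fermat hypersurface
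$s_1^m+\cdots+s_{d+1}^m=1$ as a finite \'etale cover of $\M_{0,d+3}$.
If $B$ is a curve over $\overline{\Q}$, a Belyi map applied to each factor exhibits an open set of $B^d$
as an $\mathfrak{S}_d$-equivariant finite \'etale cover of $\M_{0,d+3}$.
So Theorem \ref{main'} applies to $B^d/H$ for every $H\subset\mathfrak{S}_d$.
This includes the Jacobians of all curves of genus $\geq2$ over $\overline{\Q}$,
and all the quotients $\C^d/H$ of Noether's problem.
\end{remark}


\section{Conic bundles attached to a trigonal curve}\label{sec: conic bundle}

We use the main results of \cite{BCSS} in the following form.

\begin{theorem}[{\cite[Th\'eor\`emes 1 and 2]{BCSS}}]\label{BCSS}
Let $\kappa$ be an algebraically closed field of characteristic $\ne2,3$.
Let $P=x^3+a(t)x+b(t)\in\kappa[t,x]$ be irreducible, with squarefree discriminant $\delta(t)$.
Assume that the smooth projective model of the curve $P=0$ has genus $\geq3$
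and is simply branched over the $t$-line.
Consider the equation
\begin{equation*}
y^2-\delta(t)z^2=P(t,x).
\end{equation*}
\begin{enumerate}
\item The product of $\proj^3$ with the surface it defines over $\kappa(t)$ is rational over $\kappa(t)$.
\item The threefold it defines over $\kappa$ is not rational.
\end{enumerate}
\end{theorem}

From now on we take
\begin{equation}
P=x^3-3x+t^6 .
\end{equation}
It is irreducible by Eisenstein's criterion at the prime $x$,
and its discriminant $-27(t^{12}-4)$ has $12$ simple roots.
Substituting $x=t^2\xi$ gives $\xi^3-3t^{-4}\xi+1=0$, so the curve is unramified over $t=\infty$.
It is therefore a simply branched trigonal curve of genus $4$, in any characteristic $\ne2,3$.
After rescaling $z$, Theorem \ref{BCSS} applies to the threefold
\begin{equation}\label{eqn V}
V: \quad y^2-(t^{12}-4)z^2=x^3-3x+t^6 .
\end{equation}

Given integers $k,m,c\geq1$, let $W$ be the base change of $V\to\A^1_t$ by
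\begin{equation}\label{eqn W}
\A^k\to\A^1, \qquad ct=s_1^m+\cdots+s_k^m-1 .
\end{equation}
It is an irreducible hypersurface of dimension $k+2$ in the space with coordinates $s_1,\dots,s_k,x,y,z$.

\begin{lemma}\label{W stably rational}
The variety $W\times\proj^3$ is rational.
\end{lemma}

\begin{proof}
By Theorem \ref{BCSS} (1) and extension of scalars from $\C(t)$,
the generic fiber of $W\times\proj^3\to\A^k$ is rational over $\C(s_1,\dots,s_k)$.
\end{proof}

\subsection{An \'etale map to $\M_{0,k+5}$}

The functions $x^3-3x$ and $t^6$ in $P$ involve separate variables.
If we compose both with one and the same Belyi polynomial, the curve $P=0$ is sent into a diagonal.
This is the point of the next proof.

\begin{proposition}\label{W etale}
A dense open set of $W$ is a finite \'etale cover of $\M_{0,k+5}$.
\end{proposition}

\begin{proof}
For $0\leq i\leq k$ put
\begin{equation*}
w_i=(s_1^m+\cdots+s_i^m-1)/c ,
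\end{equation*}
so that $w_0=-1/c$ and $w_k=t$.
By Belyi's construction \cite{Be}, for any finite set $S\subset\Q$ there is a non-constant polynomial $\beta$
which sends $S$, and all its own critical points in $\C$, into $\{0,1\}$.
We take $S=\{0,2,-2,w_0^6\}$.
Define rational functions on $W$ by
\begin{equation}\label{coordinates}
u_i=\beta(w_i^6)\quad(1\leq i\leq k), \qquad u_{k+1}=\beta(3x-x^3), \qquad u_{k+2}=y^2/P .
\end{equation}
We identify $\M_{0,k+5}$ with the space of tuples $(u_1,\dots,u_{k+2})$ of distinct numbers different from $0$ and $1$.
Let $U\subset W$ be the open set where $P\ne0$ and \eqref{coordinates} is such a tuple.
We build $U$ from $\M_{0,k+5}$ in two steps.

First adjoin to the coordinate ring of $\M_{0,k+5}$ elements $w_1,\dots,w_k,x$ subject to
\begin{equation*}
\beta(w_i^6)=u_i, \qquad \beta(3x-x^3)=u_{k+1}.
\end{equation*}
The critical values of $w^6$ and of $3x-x^3$ are $0$ and $\pm2$.
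Hence those of $\beta(w^6)$ and of $\beta(3x-x^3)$ lie in $\{0,1\}$, and this extension is finite \'etale.
Write $t=w_k$ and $u_0=\beta(w_0^6)\in\{0,1\}$.
In the new ring,
\begin{align*}
w_i-w_{i-1} &\quad\text{divides}\quad u_i-u_{i-1} \qquad (1\leq i\leq k),\\
t^6\mp2 &\quad\text{divides}\quad u_k-\beta(\pm2),\\
P=t^6-(3x-x^3) &\quad\text{divides}\quad u_k-u_{k+1}.
\end{align*}
The elements on the right are units.
So $w_i-w_{i-1}$, $t^{12}-4$ and $P$ are units as well.

Next adjoin $s_1,\dots,s_k,y,z$ subject to
\begin{equation*}
s_i^m=c(w_i-w_{i-1}), \qquad y^2=Pu_{k+2}, \qquad z^2=\frac{P\,(u_{k+2}-1)}{t^{12}-4}.
\end{equation*}
These are roots of units, so this extension is also finite \'etale.
The relations we have imposed say exactly that \eqref{eqn V} and \eqref{eqn W} hold,
and that the $w_i$ and $u_i$ are the functions defined above.
Thus the resulting cover is $U$.
In particular $U$ is non-empty, hence dense in $W$.
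\end{proof}

For $k=m=1$ we have $W\simeq V$.
At this point Theorem \ref{main'} already gives a three-dimensional Galois locus which is stably rational and not rational.

\subsection{Reduction modulo $p$}

To treat all dimensions we specialize to positive characteristic, as Koll\'ar does in \cite{Ko1}.
We need the following theorem of Matsusaka (see \cite[IV.1.6]{Ko2}).
Let $\mathcal{X}$ be a normal integral scheme, flat and projective over an excellent discrete valuation ring.
If its generic fiber is ruled over the fraction field,
then each irreducible component of its closed fiber is ruled over the residue field.

\begin{proposition}\label{W not ruled}
Let $m=k+1$, and let $c=p$ be a prime larger than $3$ and $m$.
Then $W$ is not ruled.
\end{proposition}

\begin{proof}
Suppose that $W$ is ruled.
As $W$ is defined over $\Q$, it is then ruled over some number field.
Let $\mathcal{O}$ be the local ring of that field at a prime above $p$.
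The equations \eqref{eqn V} and \eqref{eqn W}, in the variables $s_1,\dots,s_k,t,x,y,z$, define an $\mathcal{O}$-scheme.
Its open set $\{s_1y\ne0\}$ is smooth over $\mathcal{O}$, as one sees from the derivatives in $s_1$ and $y$.
The generic fiber of this open set is dense in $W$.
Since $t$ drops out of \eqref{eqn W} modulo $p$, its closed fiber is dense in $V\times D$, where
\begin{equation*}
D=\{s_1^{k+1}+\cdots+s_k^{k+1}=s_0^{k+1}\}\subset\proj^k .
\end{equation*}
For $k\geq2$, $D$ is smooth and geometrically irreducible, with trivial canonical bundle.
For $k=1$ it consists of two rational points, and we replace it by one of them.
Apply Matsusaka's theorem to a normal projective compactification of the above open set.
Over $\kappa=\overline{\mathbb{F}}_p$ we obtain
\begin{equation}\label{ruling}
V\times D\sim Y\times\proj^1
\end{equation}
for some variety $Y$.

Let $q:Y\times\proj^1\dashrightarrow D$ be induced by the projection.
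After shrinking $Y$ we may assume that $Y$ is smooth and that $q$ is a morphism.
We claim that $q$ is constant on a general line $\ell=\{y\}\times\proj^1$.
Indeed, the differential of $q$ is generically surjective, and $T_{Y\times\proj^1}|_{\ell}$ is globally generated.
So $q^{\ast}T_D|_{\ell}$ is a sum of line bundles of degree $\geq0$.
If $q|_{\ell}$ is not constant, it is the composite of a power of Frobenius
and a morphism $f:\proj^1\to D$ with non-zero differential.
Then $f^{\ast}T_D$ is also a sum of line bundles of degree $\geq0$,
and one of them has degree $\geq2$ because $T_{\proj^1}\to f^{\ast}T_D$ is non-zero.
This contradicts the triviality of $K_D$, and the claim follows.

Consequently \eqref{ruling} is a birational equivalence over $D$.
Over the algebraic closure $\Omega$ of $\kappa(D)$ it gives $V_{\Omega}\sim T\times\proj^1$ for a surface $T$.
By Theorem \ref{BCSS} (1), $V_{\Omega}$ is stably rational.
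Hence $T$ is separably unirational, and so rational by the theorem of Castelnuovo and Zariski.
Then $V_{\Omega}$ is rational, contrary to Theorem \ref{BCSS} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=d-2$, and choose $m$ and $c$ as in Proposition \ref{W not ruled}.
By Proposition \ref{W etale}, $W$ is birational to a connected finite \'etale cover of $\M_{0,d+3}$.
Theorem \ref{main'} provides a Galois locus $Z\sim W$.
Then $Z\times\proj^3$ is rational by Lemma \ref{W stably rational},
and $Z$ is not ruled by Proposition \ref{W not ruled}.
\end{proof}


\section{The case of cyclic covers}\label{sec: cyclic}

Let $m=p_1\cdots p_7$ be as in Theorem \ref{cyclic}.
Let $H=(\Z/2)^3$, and let $\chi_1,\dots,\chi_7:H\to\{\pm1\}$ be its non-trivial characters.
We embed $H$ in $(\Z/m)^{\times}$ by requiring $h\equiv\chi_i(h)$ modulo $p_i$ for all $i$.
The set
\begin{equation}
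E=H\cup\{\pm m/p_1,\dots,\pm m/p_7\}\subset\Z/m
\end{equation}
consists of $22$ non-zero elements whose sum is $0$.
It is stable under multiplication by $H$.
There is one orbit of length $8$, and $H$ permutes the pair $\{\pm m/p_i\}$ through $\chi_i$.

Label the points of $\Sigma$ by $E$, and let $N$ be the kernel of the surjection $\pi\to\Z/m$, $\gamma_{\nu}\mapsto\nu$.
It is admissible, and $Z_N$ is the locus of the smooth models of the curves
\begin{equation}
y^m=\prod_{\nu\in E}(x-a_{\nu})^{\nu},
\end{equation}
where the $a_{\nu}$ are distinct and the exponents are taken between $1$ and $m-1$.

\begin{lemma}\label{cyclic quotient}
We have $Z_N\sim\M_{0,22}/H$. In particular, $Z_N$ is unirational.
\end{lemma}

\begin{proof}
A mapping class inducing the permutation $\sigma$ of $E$ preserves $N$ if and only if
$\sigma$ is multiplication by a unit of $\Z/m$.
That unit is $\sigma(1)\in E$, so it belongs to $H$.
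Thus $\stab(N)$ is the inverse image of $H\subset\mathfrak{S}_{22}$, and we apply Proposition \ref{dictionary}.
\end{proof}

Let $L=\C(\M_{0,22})$ and $F=L^H$.
Since $H$ acts faithfully on $L$, the generic fiber of the universal curve over $\M_{0,22}$
descends to a smooth conic $Q$ over $F$.
The next lemma can also be read off from \cite{Re}.

\begin{lemma}\label{no point}
The conic $Q$ has no $F$-point.
\end{lemma}

\begin{proof}
Such a point would give an $H$-invariant and $\PGL_2$-equivariant rational map $(\proj^1)^E\dashrightarrow\proj^1$.
Represent it by a pair $f=(f_0,f_1)$ of coprime polynomials on $(\C^2)^E$,
multihomogeneous of the same multidegree $(d_{\nu})$.
The pair is unique up to a constant.
Hence $d_{\nu}$ is constant on each $H$-orbit.
All orbits have even length, so $\sum d_{\nu}$ is even.
By the same uniqueness, $f(Av)=\epsilon(A)Af(v)$ for $A\in\SL_2$,
where $\epsilon$ is a character of $\SL_2$ and hence trivial.
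Taking $A=-1$ shows that $\sum d_{\nu}$ is odd, a contradiction.
\end{proof}

\begin{lemma}\label{unramified}
The Brauer class of $Q$ is unramified at every discrete valuation $v$ of $F$ which is trivial on $\C$.
\end{lemma}

\begin{proof}
By Kummer theory, $L/F$ corresponds to a subgroup $\{1,a_1,\dots,a_7\}$ of $F^{\times}/F^{\times2}$,
where $F(\sqrt{a_i})$ is the fixed field of $\ker\chi_i$.
The marked point with label $m/p_i$ is fixed by $\ker\chi_i$.
Therefore $Q$ splits over each of the seven fields $F(\sqrt{a_i})$.

Let $\kappa$ be the residue field of $v$, and let $\rho\in\kappa^{\times}/\kappa^{\times2}$ be the residue of $[Q]$.
The classes of even valuation form a subgroup $A\subset\{1,a_1,\dots,a_7\}$ of order at least $4$.
Representing them by units, we get a homomorphism $A\to\kappa^{\times}/\kappa^{\times2}$, $a\mapsto\bar{a}$.
For $1\ne a\in A$ the extension $F(\sqrt{a})/F$ is unramified at $v$, with residue field $\kappa(\sqrt{\bar{a}})$.
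Since it splits $Q$, the class $\rho$ becomes a square in $\kappa(\sqrt{\bar{a}})$, that is, $\rho\in\{1,\bar{a}\}$.
Suppose that $\rho\ne1$.
Then $\bar{a}=\rho$ for all $1\ne a\in A$.
Applying this to two distinct non-trivial elements and to their product, we find $\rho=\rho^2=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
By Lemma \ref{cyclic quotient}, the Galois locus $Z_N$ is unirational of dimension $19$, with function field $F$.
By Lemmas \ref{no point} and \ref{unramified}, $[Q]$ is a non-zero element of the unramified Brauer group of $F$.
That group vanishes for stably rational fields (see \cite{CT-S}), so $Z_N$ is not stably rational.
\end{proof}


\end{document}
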